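\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KV}{\mathsf{KV}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\cyc}{\mathfrak{tr}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
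\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title{The Kashiwara--Vergne operad and polyvector fields associated with Lie pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the universal operations on the hypercohomology of polyvector fields of a Lie pair, which for a complex manifold $X$ is $H^\bullet(X,\Lambda^\bullet T_X)$. In the stable range, they form an operad built from the two ingredients of the Kashiwara--Vergne problem: the special derivations of free Lie algebras and their divergence. We also prove that this operad acts faithfully on smooth complex projective varieties.

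As an application, every multilinear identity between the wedge product, the Schouten bracket and contractions with the Atiyah class that holds for projective varieties holds for all Lie pairs. Moreover, these classical operations generate very little of the whole structure: there are exponentially many further brackets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Lie pair} $(L,A)$ consists of a Lie algebroid $L$ over a manifold $M$ and a Lie subalgebroid $A$ over the same base. The ground field $\KK$ is $\mathbb R$ or $\CC$. Complex manifolds, foliations and pairs of Lie algebras all provide examples. The Bott connection makes $B=L/A$ an $A$-module, and we set
\[
\HH^{q,p}(L,A)=H^q(A,\Lambda^pB),\qquad \HH(L,A)=\bigoplus_{p,q}\HH^{q,p}(L,A).
\]
For a complex manifold $X$, one has $\HH^{q,p}=H^q(X,\Lambda^pT_X)$. For a smooth variety, $\HH$ is isomorphic to Hochschild cohomology \cite{CVdB}.

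Bandiera, Chen, Sti\'enon and Xu \cite{BCSX} proved that $\HH(L,A)$ is canonically a Gerstenhaber algebra; see also \cite{BSX}. This is not all of its structure. One can contract polyvector fields with the Atiyah class \cite{Kap,CSX}, and in particular with the Chern character. Such contractions enter the Kontsevich--Duflo theorem \cite{Kon,CVdB,LSX}, and they obey unexpected identities. For instance, the odd components of the Chern character of a variety act by derivations, as announced by Kontsevich and proved by Dolgushev, Rogers and Willwacher \cite{DRW}. Two questions arise: \emph{what are all the operations on $\HH(L,A)$, and what are all the relations between them?}

We answer both for \emph{universal} operations. These are the operations given, for all Lie pairs at once, by a formula in the jets of the arguments and of a Fedosov connection. Precisely, they are the stable Gelfand--Fuks classes of Definition~\ref{def:universal}. A universal operation has input degrees $\bp=(p_1,\dots,p_k)$ and a \emph{weight} $w$, its output having polyvector degree $p_1+\dots+p_k-w$.

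The answer is phrased in the language of Alekseev and Torossian \cite{AT}. Let $\lie_k$ be the free Lie algebra on $x_1,\dots,x_k$, and let $\cyc_k$ be the span of the nonempty cyclic words $\tr(x_{v_1}\cdots x_{v_m})$. An element $u=(u_1,\dots,u_k)$ of $\tder_k=\lie_k^{\oplus k}$ acts on $\lie_k$ and $\cyc_k$ through the derivation $x_v\mapsto[x_v,u_v]$. The bracket
\[
[u,u']_v=u(u'_v)-u'(u_v)+[u_v,u'_v]
\]
makes $\tder_k$ a Lie algebra. The \emph{special derivations} form the subalgebra $\sder_k$ that annihilates $z=x_1+\dots+x_k$. Writing each $y\in\lie_k$ as $\sum_v(\partial_vy)x_v$ in the free associative algebra, one defines the \emph{divergence} cocycle
\[
\dv u=\sum_v\tr\big((\partial_vu_v)x_v\big)\in\cyc_k .
\]
Its kernel on $\sder_k$ is the Kashiwara--Vergne Lie algebra. Unlike \cite{AT}, we keep the $k$ central elements $(0,\dots,x_v,\dots,0)$. Let $\tder_k$ act on the symmetric algebra $S(\cyc_k)$ by
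\begin{equation}\label{eq:action}
u\cdot f=u(f)+\dv(u)f ,
\end{equation}
and put
\[
\KV(k)=H_\bullet\big(\sder_k;S(\cyc_k)\big),\qquad k\geq1 .
\]
The total degree in the letters $x_v$ is a second grading on $\KV(k)$, called the weight. Our two main theorems follow.

\begin{theorem}\label{thm:main1}
\begin{enumerate}
\item The spaces $\KV(k)$ form an operad, with composition \eqref{eq:composition}, and $\HH(L,A)$ is canonically a $\KV$-algebra for every Lie pair $(L,A)$. A class $c\in\KV(k)$ of homological degree $i$ and weight $w$ acts by universal operations
\[
\Phi_c:\HH^{q_1,p_1}\otimes\dots\otimes\HH^{q_k,p_k}\longrightarrow\HH^{\,q_1+\dots+q_k+w-i,\ p_1+\dots+p_k-w}.
\]
Up to nonzero constants, $1\in\KV(2)$ acts as the wedge product, $t=(x_2,x_1)\in\sder_2$ as the Gerstenhaber bracket, and $\tr(x_1^m)\in\KV(1)$ as the contraction with the $m$-th component of the Chern character.
\item If $p_v\geq w$ for all $v$, then every universal operation with input degrees $\bp$ and weight $w$ comes from a unique element of $\KV(k)$ of weight $w$.
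\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $c\in\KV(k)$ be a nonzero class of weight $w$, and let $p_1,\dots,p_k>w$. There exist a smooth complex projective variety $P$ and classes $b_v\in H^1(P,\Lambda^{p_v}T_P)$ such that $\Phi_c(b_1,\dots,b_k)\neq0$.
\end{theorem}

Thus the relations that hold on all projective varieties are exactly those of $\KV$. We record three consequences.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item A linear relation between operadic composites of the operations $\Phi_c$ that holds for all smooth projective varieties holds for all Lie pairs.
\item The algebra $\KV(1)$ is the polynomial ring on the contractions with $\mathrm{ch}_2,\mathrm{ch}_3,\dots$. The contraction with $\mathrm{ch}_1$ vanishes.
\item For large $w$, there are at least $\frac25\,2^w$ universal brackets
\[
H^q(\Lambda^pT)\otimes H^{q'}(\Lambda^{p'}T)\longrightarrow H^{q+q'+w}(\Lambda^{p+p'-w-1}T)
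\]
that are linearly independent on smooth projective varieties. The Gerstenhaber bracket and all operations of homological degree $0$, which include the wedge product and the Atiyah contractions, generate only $e^{O(\sqrt w)}$ of them. New brackets occur already for $w=4$.
\end{enumerate}
\end{corollary}

When some $p_v$ is smaller than $w$, the universal operations are still described by a Lie algebra homology, that of Proposition~\ref{prop:tder}. We make no claim about natural transformations that are not given by universal formulas.

Let us place these results among earlier ones. Graph complexes for natural operators were developed by Markl \cite{Mar}, who studied their cohomology in degree zero. Willwacher \cite{Wil} computed the stable Chevalley--Eilenberg cohomology of the Schouten algebra, and \cite{DRW} lets Kontsevich's graph cohomology act on $H^\bullet(X,\Lambda^\bullet T_X)$ by derivations. Those works concern deformations of the Gerstenhaber structure rather than the set of all operations. The idea of treating $T_X[-1]$ as a Lie algebra is Kapranov's \cite{Kap}. The vanishing result that we need for this (Lemma~\ref{lem:koszul}) is a form of Fuks's stability theorem \cite{Fuk}, or of the wheeled Koszul property \cite{Mer,Dot}. The use of tangential derivations and their divergence to compare products on the invariants of a Lie algebra goes back to Kashiwara and Vergne \cite{KV}; see \cite{AT}. As for nontriviality, \cite{DRW} shows that odd Chern characters act nontrivially on Calabi--Yau complete intersections. To our knowledge, neither the classification nor the faithfulness theorem has appeared before.

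Section~\ref{sec:universal} constructs the universal operations and Section~\ref{sec:KV} computes them. Section~\ref{sec:projective} proves Theorem~\ref{thm:main2}. The difficulty there is that universal classes live on an infinite-dimensional Lie algebra of formal vector fields, whose finite-dimensional quotients no longer act on the formal disc. We first detect a class by a torsor under such a quotient. We then pass to a cyclic cover, which preserves the class and kills all the obstructions to lifting the torsor. The resulting formal manifold has negative normal bundle and can be algebraized.

\subsection*{Notations}
We use the Koszul sign rule. A $p$-vector has degree $p$, so that $\HH^{q,p}$ has total degree $p+q$. We write $S$ for the symmetric algebra, $\hat S$ for its completion, and $|\bp|=p_1+\dots+p_k$. Cochains of Lie algebras of formal vector fields are continuous. If $c$ is a $j$-cochain of a Lie algebra and $\theta$ is a $1$-form with values in that Lie algebra, we write $c[\theta]=\frac1{j!}c(\theta,\dots,\theta)$.

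\section{Universal operations}\label{sec:universal}

\subsection{The operad of graphs}

Let $V$ be a finite-dimensional graded vector space, and let
\[
T=\bigoplus_pT^p,\qquad T^p=\hat S(V^\vee)\otimes S^p(V[-1]),
\]
be the space of formal polyvector fields on $V$. The Lie algebra $W$ of formal vector fields is the direct sum of the subalgebra $\aff$ of affine vector fields and the subalgebra $\fn=\hat S^{\geq2}(V^\vee)\otimes V$. The relative cochain complexes
\[
\cC_V(k)=C^\bullet\big(W,\aff;\Hom(T^{\otimes k},T)\big)
\]
form a dg operad, under composition of multilinear maps and cup product of cochains.

A relative cochain vanishes on affine vector fields and commutes with translations. It is therefore determined by restricting it to $\fn$ and evaluating its output at the origin, and any $\GL(V)$-invariant value can be prescribed. So the space of $j$-cochains with input degrees $\bp$ and weight $w$ is
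\begin{equation}\label{eq:origin}
\Hom\big(\Lambda^j\fn\otimes T^{p_1}\otimes\dots\otimes T^{p_k},\ S^{|\bp|-w}(V[-1])\big)^{\GL(V)} .
\end{equation}
Its differential is the Chevalley--Eilenberg differential of $\fn$, which acts trivially on $S(V[-1])$.

By the first fundamental theorem of invariant theory, \eqref{eq:origin} is spanned by contractions of indices. We draw a contraction as a directed graph with
\begin{itemize}
\item $j$ \emph{internal} vertices, each with one outgoing edge and at least two incoming edges;
\item $k$ \emph{external} vertices, the $v$-th of which has $p_v$ outgoing edges and any number of incoming edges;
\item $|\bp|-w$ outgoing edges left free.
\end{itemize}
Incoming edges stand for derivatives. There are $j+w$ of them in total, whence $j\leq w$, and there are $|\bp|+j$ edges altogether. By the second fundamental theorem, graphs satisfy no relations other than their symmetries, provided $V$ is concentrated in a single degree and $\dim V\geq|\bp|+w$.

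The differential and the composition are computed by the Leibniz rule, and they turn graphs into sums of graphs. Since every edge starts at a vertex, no factor $\dim V$ ever appears. We thus obtain finite-dimensional complexes $\cG(\bp,w)$, independent of $V$. The spaces $\cG(k)=\bigoplus_w\prod_{\bp}\cG(\bp,w)$ form a dg operad, which maps to $\cC_V$ for every $V$.

\begin{definition}\label{def:universal}
A \emph{universal operation} with input degrees $\bp$ and weight $w$ is a class in $H^\bullet(\cG(\bp,w))$.
\end{definition}

\subsection{Action on the hypercohomology of a Lie pair}

Let $\delta$ be the derivation of $\Gamma(\Lambda L^\vee\otimes\hat SB^\vee)$ induced by the inclusion $B^\vee\to L^\vee$. It is a Koszul differential, so its cohomology vanishes in positive symmetric degree. A \emph{Fedosov connection} is a square-zero derivation
\[
Q=-\delta+d_L^\nabla+\Xi,\qquad \Xi\in\Gamma(L^\vee\otimes\hat S^{\geq2}B^\vee\otimes B),
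\]
where $\nabla$ is an $L$-connection on $B$. It acts by Lie derivative on
\[
\cF=\Gamma(\Lambda L^\vee\otimes\hat SB^\vee\otimes\Lambda B).
\]
Let $\sigma:\cF\to\Gamma(\Lambda A^\vee\otimes\Lambda B)$ restrict forms to $A$ and take the constant term. By \cite{SX,BSX}, there is a Fedosov connection for which $\sigma$ is a quasi-isomorphism. By \cite{BCSX}, the fibrewise wedge product and Schouten bracket of $\cF$ induce the Gerstenhaber structure of $\HH(L,A)$.

The following construction is Kontsevich's globalization procedure \cite{Kon}.

\begin{proposition}\label{prop:action}
The space $\HH(L,A)$ is canonically an algebra over $H^\bullet(\cG)$. Let $c\in\cG(\bp,w)$ be a cocycle. For any Fedosov connection and any cocycles $\alpha_v\in\cF$,
\begin{equation}\label{eq:Phi}
\Phi_c\big([\sigma\alpha_1],\dots,[\sigma\alpha_k]\big)=\big[\sigma\big(c[\Xi](\alpha_1,\dots,\alpha_k)\big)\big].
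\end{equation}
\end{proposition}

\begin{proof}
In a local frame of $B$ we have $Q=d_L+\theta$, where $\theta$ is a $W$-valued Maurer--Cartan form. Hence $c\mapsto c[\theta]$ is a morphism of dg operads from $\cC_V$ to the endomorphism operad of $(\cF,Q)$. The form $\theta-\Xi$ takes values in $\aff$, so $c[\theta]=c[\Xi]$. This operator does not depend on the frame, because $c$ is $\GL(V)$-invariant.

It remains to compare two Fedosov connections $Q$ and $Q'$; the argument is the usual one. Suppose the lowest term $Y$ of $Q'-Q$ has symmetric degree $m\geq1$. Flatness gives $\delta Y=0$, so $Y$ is the $\delta$-differential of a section of $S^{m+1}B^\vee\otimes B$. Conjugating by the exponential of that section removes $Y$. By induction, $Q'=e^ZQe^{-Z}$ for some $Z\in\Gamma(\hat S^{\geq2}B^\vee\otimes B)$. Since $\sigma e^Z=\sigma$, the map $\sigma$ is a quasi-isomorphism for every Fedosov connection.

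Now adjoin polynomial forms in a variable $s$, and apply $c$ using the flat connection $e^{sZ}(Q+ds\,\partial_s)e^{-sZ}$ and its cocycles $e^{sZ}\alpha_v$. Applying $\sigma$ gives a cocycle of $\Gamma(\Lambda A^\vee\otimes\Lambda B)[s,ds]$. Its values at $s=0$ and $s=1$ are cohomologous, and they are the right-hand sides of \eqref{eq:Phi} for $Q$ and for $Q'$.
\end{proof}

The quadratic part of $\Xi|_A$ represents the Atiyah class, up to a nonzero constant \cite{LSX}. Hence graphs whose internal vertices have two inputs, and whose external vertices have none, act as contractions with the Atiyah class.

\section{The Kashiwara--Vergne operad}\label{sec:KV}

\subsection{Reduction to Lie algebras}

To compute $\cG(\bp,w)$ we are free to choose the degree of $V$. We take $V=\fg[1]$, where $\fg$ is an ordinary vector space of dimension at least $2|\bp|$. Then $T=\Lambda\fg^\vee\otimes S\fg$.

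The dg algebra $R=C^\bullet(\fn)$ is freely generated by the structure constants of an $L_\infty$ structure $(\ell_m)_{m\geq2}$ on $\fg$. Those of $\ell_m$ have total degree $2-m$. The quotient $\bar R=H^0(R)$ is the coordinate ring of the scheme of Lie brackets on $\fg$. Let $\cO$ be the algebra of polynomial functions of $(x_1,\dots,x_k)\in\fg^k$. By \eqref{eq:origin}, $\cG(\bp,w)$ is the component of
\begin{equation}\label{eq:super}
\big(R\otimes\Lambda(\fg^k)\otimes\cO\otimes S^{|\bp|-w}\fg\big)^{\GL(\fg)}
\end{equation}
of multidegree $\bp$ in $x_1,\dots,x_k$. Let $\bG(\bp,w)$ be the quotient complex obtained by replacing $R$ with $\bar R$.

The map $\cG\to\bG$ is given by $c\mapsto c[Q_2]$, where $Q_2$ is the quadratic vector field of the Lie algebra $\bar R\otimes\fg$. Therefore $\bG$ is a quotient dg operad. It consists of invariant operators with constant coefficients on the Chevalley--Eilenberg complex $C^\bullet(\fg,S\fg)$ of this Lie algebra.

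\begin{lemma}\label{lem:koszul}
In degree at most $|\bp|$ in the $x_v$, the cohomology of $(R\otimes\cO\otimes\fg^{\otimes r})^{\GL(\fg)}$ is concentrated in degree $0$, where it equals
\[
(\bar R\otimes\cO\otimes\fg^{\otimes r})^{\GL(\fg)}=S(\cyc_k)\otimes\lie_k^{\otimes r}.
\]
Here cyclic words are evaluated as traces in the adjoint representation.
\end{lemma}

\begin{proof}
The invariants are spanned by graphs with leaves labelled by the $x_v$, vertices labelled by the $\ell_m$, and $r$ free edges. Such a graph has at most $2|\bp|$ edges, so only symmetries give relations. Every vertex has a single outgoing edge. Hence the graph consists of $r$ rooted trees and of some wheels, that is, oriented cycles with trees attached. The complex is thus $S(E_\natural)\otimes F^{\otimes r}$, where $F$ is the free $L_\infty$ algebra on the $x_v$ and $E_\natural$ is the complex of wheels. The Lie operad is Koszul, so $H^\bullet(F)=\lie_k$.

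The complex $E_\natural$ consists of the nonempty cyclic words in the free dg associative algebra $E$ generated by the operators $\ell_{m+1}(y_1,\dots,y_m,-)$, with $m\geq1$ and $y_a\in F$. Now $E$ is the part of the free $L_\infty$ algebra on $x_0,\dots,x_k$ that is linear in $x_0$. By Koszulness again, the map $\KK\langle x_1,\dots,x_k\rangle\to E$ sending $x_v$ to $\ell_2(x_v,-)$ is a quasi-isomorphism. Both algebras are connected and quasi-free, so this map induces a quasi-isomorphism on generators, which compute $\operatorname{Tor}(\KK,\KK)$. Filtering cyclic words by their length, we conclude that $\cyc_k\to E_\natural$ is a quasi-isomorphism. Finally, taking invariants is exact, so $H^0$ is obtained by replacing $R$ with $\bar R$.
\end{proof}

\subsection{Tangential derivations}

Let $\tder_k$ act on $S(\cyc_k)$ by \eqref{eq:action}, and on $S(\lie_k)$ by derivations.

\begin{proposition}\label{prop:tder}
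The map $\cG\to\bG$ is a quasi-isomorphism. The complex $\bG(\bp,w)$ is the part of the Chevalley--Eilenberg chain complex
\[
C_\bullet\big(\tder_k;S(\cyc_k)\otimes S^{|\bp|-w}(\lie_k)\big)
\]
of multidegree $\bp$. Chains of degree $i$ correspond to graphs with $j=w-i$ internal vertices.
\end{proposition}

\begin{proof}
The differential of \eqref{eq:super} is the sum of the differential of $R$ and of terms that lower the exterior degree in $\Lambda(\fg^k)$. Filtering by this degree and applying Lemma~\ref{lem:koszul} proves the first assertion. The lemma also identifies $\bG$, as a graded space, with $\Lambda(\tder_k)\otimes S(\cyc_k)\otimes S(\lie_k)$. All internal vertices now have two inputs, so $j+w=2j+i$.

Up to an overall sign, the differential of $\bG$ is the transpose of that of $C^\bullet(\fg,S\fg)^{\otimes k}$. In other words, it is the boundary operator of $C_\bullet(\fg^k;\cO)\otimes S\fg$, the factor $S\fg$ being a constant coefficient. The Lie algebra $\fg^k$ acts on $\cO$ by $\rho(e)x_v=[x_v,e_v]$.

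Let $u^1,\dots,u^i$ be sections of the action Lie algebroid $\cO\otimes\fg^k$. Then
\begin{multline*}
\partial(f\,u^1\wedge\dots\wedge u^i)=\sum_a(-1)^a\big(\rho(u^a)f+\dv(u^a)f\big)\,u^1\wedge\dots\widehat{u^a}\dots\wedge u^i\\
+\sum_{a<b}(-1)^{a+b}f\,[u^a,u^b]\wedge u^1\wedge\dots\widehat{u^a}\dots\widehat{u^b}\dots\wedge u^i ,
\end{multline*}
where $\dv\big(\sum g_\mu e_\mu\big)=\sum\rho(e_\mu)g_\mu$ for a basis $(e_\mu)$ of $\fg^k$. Indeed, for constant sections this is the definition of $\partial$, and the right-hand side depends only on the element $f\,u^1\wedge\dots\wedge u^i$ of $\cO\otimes\Lambda^i(\fg^k)$.

On $\tder_k$, the anchor and the bracket of the algebroid are the action and the bracket recalled in the introduction. The derivative of $u_v$ with respect to $x_v$ is the operator $(\partial_vu_v)(\ad x_1,\dots,\ad x_k)$. So the divergence of $u$ is the sum over $v$ of the traces of this operator composed with $\ad x_v$, which is $\dv u$. The displayed formula is therefore the Chevalley--Eilenberg boundary of $\tder_k$.
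\end{proof}

\subsection{Special derivations and proof of Theorem \ref{thm:main1}}

Let $e^z\in\hat S(\lie_k)$ be the exponential of $z=x_1+\dots+x_k$. For $u\in\tder_k$ we have $u(e^z)=u(z)e^z$, with $u(z)\in\lie_k^{\geq2}$. Hence $c\mapsto c\otimes e^z$ is an injective chain map
\[
\kappa:C_\bullet\big(\sder_k;S(\cyc_k)\big)\longrightarrow\bG(k).
\]
We denote by $\kappa_\bp$ its component of multidegree $\bp$.

\begin{proposition}\label{prop:sder}
If $p_v\geq w$ for all $v$, then $\kappa_\bp$ is a quasi-isomorphism from the part of weight $w$ of $C_\bullet(\sder_k;S(\cyc_k))$ to $\bG(\bp,w)$.
\end{proposition}

\begin{proof}
The subspace $\mathsf M=S(\lie_k^{\geq2})\,e^z$ of $\hat S(\lie_k)$ is a $\tder_k$-submodule. Give a Lie word of length $d$, viewed as a factor in $S(\lie_k)$, the weight $d-1$. Taking the component of multidegree $\bp$ defines a chain map
\begin{equation}\label{eq:component}
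C_\bullet\big(\tder_k;S(\cyc_k)\otimes\mathsf M\big)_w\longrightarrow\bG(\bp,w).
\end{equation}
A nonzero Lie word of length $d\geq2$ contains each letter at most $d-1$ times. So a monomial of weight $w$ in $\Lambda(\tder_k)\otimes S(\cyc_k)\otimes S(\lie_k^{\geq2})$ has degree at most $w\leq p_v$ in $x_v$. There is exactly one way to bring it to multidegree $\bp$ by adding factors $x_v\in\lie_k$, and each such product of factors occurs in $e^z$ with a nonzero coefficient. Thus \eqref{eq:component} is an isomorphism.

The map $u\mapsto u(z)=\sum_v[x_v,u_v]$ induces an isomorphism $\tder_k/\sder_k\to\lie_k^{\geq2}$. By the Poincar\'e--Birkhoff--Witt theorem, the map
\[
U(\tder_k)\otimes_{U(\sder_k)}\KK\longrightarrow\mathsf M,\qquad 1\otimes1\longmapsto e^z,
\]
is an isomorphism on associated graded spaces, hence an isomorphism. It follows that $S(\cyc_k)\otimes\mathsf M$ is induced from the $\sder_k$-module $S(\cyc_k)\otimes e^z$. Shapiro's lemma completes the proof.
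\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
A chain $c\in\Lambda(\sder_k)\otimes S(\cyc_k)$ defines an element of $\bar R\otimes\Lambda(\fg^k)\otimes\cO$. It acts on $T^{\otimes k}=\Lambda(\fg^k)^\vee\otimes S(\fg^k)$ as a differential operator with constant coefficients. The operation $\kappa(c)$ is this operator followed by the multiplication $T^{\otimes k}\to T$.

Let $c'$ be a chain in $l$ variables, which we rename $x_v,\dots,x_{v+l-1}$. By the Leibniz rule, $\kappa(c)\circ_v\kappa(c')=\kappa(c\circ_vc')$, where
\begin{equation}\label{eq:composition}
c\circ_vc'=\Delta_v(c)\cdot c'\in\Lambda(\sder_{k+l-1})\otimes S(\cyc_{k+l-1}).
\end{equation}
Here $\Delta_v$ substitutes $x_v+\dots+x_{v+l-1}$ for $x_v$, renumbers the later variables, and repeats the $v$-th component of each derivation $l$ times. It is the coproduct map of \cite{AT}.

So the image of $\kappa$ is a dg suboperad of $\bG$, and we obtain a morphism of operads $\KV\to H^\bullet(\bG)\cong H^\bullet(\cG)$. Proposition~\ref{prop:action} gives the action, and the relation $j=w-i$ gives its degrees. The chains $1$ and $t$ correspond to the graphs without internal vertices that define the product and the Schouten bracket. The chain $\tr(x_1^m)$ corresponds to a wheel of $m$ Atiyah classes. This proves~(1), and (2) follows from Propositions~\ref{prop:tder} and~\ref{prop:sder}.
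\end{proof}

\section{Universal operations on projective varieties}\label{sec:projective}

In this section $\KK=\CC$, and $V$ is an ordinary vector space.

\subsection{Detecting Lie algebra cohomology}

\begin{proposition}\label{prop:detect}
Let $\fk=\prod_{a\geq1}\fk_a$ be a Lie algebra graded by positive weights, with each $\fk_a$ finite-dimensional. Let $\gamma$ be a $d$-cocycle of weight $a_0\geq1$ whose class in $H^d(\fk)$ is nonzero. There exist a connected smooth projective variety $\Sigma$, an ample line bundle $\cM$ on it, and a form
\[
\theta=\sum_a\theta_a,\qquad\theta_a\in\Omega^{0,1}(\Sigma,\cM^a)\otimes\fk_a,\qquad\dbar\theta+\tfrac12[\theta,\theta]=0,
\]
such that the class of $\gamma[\theta]$ in $H^d(\Sigma,\cM^{a_0})$ is nonzero.
\end{proposition}

\begin{proof}
Put $m=a_0+1$ and $\fu=\fk/\fk_{\geq m}$. The Lie algebras $\fk$ and $\fu$ have the same cochains of weight $a_0$, so $\gamma$ is a nonzero class on $\fu$. Let $U\subset\GL_r$ be the unipotent group of $\fu$.

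\emph{Step 1: a quasi-projective torsor.} We use Totaro's approximation of $BU$ \cite{Tot}. Let $G=\Hom(\CC^s,\CC^r)$, and let $G^\circ\subset G$ be the set of surjections, with $s$ so large that its complement has codimension at least $d+2$. The quotient $Z=G^\circ/U$ is a $\GL_r/U$-bundle over a Grassmannian, hence is smooth and quasi-projective.

The relative de Rham complex of $G^\circ\to Z$ resolves $\cO_Z$ and contains the complex $C^\bullet(\fu)$ of invariant forms. This defines a characteristic map $H^d(\fu)\to H^d(Z,\cO)$. We have $H^0(G^\circ,\cO)=\cO(G)$ and $H^b(G^\circ,\cO)=0$ for $0<b\leq d$. Therefore $H^d(Z,\cO)=H^d(\fu,\cO(G))$. The constants are a direct summand of the $\fu$-module $\cO(G)$, so the characteristic class of $\gamma$ is nonzero.

\emph{Step 2: a projective torsor.} Choose a smooth projective compactification $\Sigma_1$ of $Z$ whose boundary is a divisor $D$, and a finite affine cover of $\Sigma_1$. Its trace on $Z$ is an affine cover, on which the torsor is trivial. For $e$ large, the weight $a$ components of the logarithms of the transition functions have poles of order at most $ae$ along $D$. Put $\cM_1=\cO(eD)$. The torsor then extends to a torsor on $\Sigma_1$ under the group scheme $\exp\big(\bigoplus_a\cM_1^a\otimes\fu_a\big)$.

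The characteristic class of $\gamma$ for this torsor lies in $H^d(\Sigma_1,\cM_1^{a_0})$. It is nonzero because its restriction to $Z$ is. Pulling back the invariant relative forms by a smooth section, we represent it as $\gamma[\theta']$. Here $\theta'=\sum_{a<m}\theta'_a$, with $\theta'_a\in\Omega^{0,1}(\Sigma_1,\cM_1^a)\otimes\fu_a$, is a Maurer--Cartan form for $\fu$.

\emph{Step 3: a cyclic cover.} Choose a very ample line bundle $\cM_0$ on $\Sigma_1$ such that $\cM_1\otimes\cM_0$ and $\cM_1^m\otimes\cM_0\otimes K_{\Sigma_1}^{-1}$ are ample. Let $\pi:\Sigma\to\Sigma_1$ be the cyclic cover of degree $m$ branched along a smooth member of $|\cM_0^m|$. Let $\tau\in H^0(\Sigma,\pi^*\cM_0)$ be its tautological section. The line bundle $\cM=\pi^*(\cM_1\otimes\cM_0)$ is ample, and
\[
\pi_*\cM^a=\bigoplus_{b=0}^{m-1}\cM_1^a\otimes\cM_0^{a-b},
\]
the $b$-th summand being embedded by $\tau^b$. This has two consequences.

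First, multiplication by $\tau^{a_0}$ embeds $H^d(\Sigma_1,\cM_1^{a_0})$ in $H^d(\Sigma,\cM^{a_0})$, since $a_0<m$. Second, for $a\geq m$, the $b$-th summand is, in additive notation,
\[
K_{\Sigma_1}+(m\cM_1+\cM_0-K_{\Sigma_1})+(a-m)(\cM_1+\cM_0)+(m-1-b)\cM_0 .
\]
So Kodaira vanishing gives $H^2(\Sigma,\cM^a)=0$ for all $a\geq m$.

Set $\theta_a=\tau^a\pi^*\theta'_a$ for $a<m$. For $a\geq m$, solve inductively
\[
\dbar\theta_a=-\tfrac12\sum_{0<b<a}[\theta_b,\theta_{a-b}].
\]
The right-hand side is closed by the Jacobi identity, hence exact. Then $\gamma[\theta]=\tau^{a_0}\pi^*\gamma[\theta']$ has nonzero class.
\end{proof}

\subsection{Fibred formal neighbourhoods}

Let $N$ be a vector bundle on a smooth projective variety $\Sigma$, and let $\eta\in\Omega^{0,1}(\Sigma,\hat S^{\geq2}N^\vee\otimes N)$ satisfy the Maurer--Cartan equation. The operator $\dbar+\eta$ makes every truncation of $\hat SN^\vee$ a holomorphic, hence algebraic, bundle of algebras. This defines a smooth formal scheme $\hat X(N,\eta)$ along $\Sigma$, with normal bundle $N$ and with a retraction $r$ onto $\Sigma$. The cohomology of the polyvector fields tangent to the fibres of $r$ is computed by the complex
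\begin{equation}\label{eq:vertical}
\big(\Omega^{0,\bullet}(\Sigma,\hat SN^\vee\otimes\Lambda N),\ \dbar+[\eta,-]\big).
\end{equation}

\begin{lemma}\label{lem:evaluate}
Let $P$ be a smooth variety containing $\Sigma$, whose completion along $\Sigma$ is $\hat X(N,\eta)$. Let $b_v\in H^\bullet(P,\Lambda^{p_v}T_P)$ be classes whose restrictions to the completion come from cocycles $\beta_v$ of \eqref{eq:vertical}. Let $c\in\cG(\bp,w)$ be a cocycle. Then the restriction of $\Phi_c(b_1,\dots,b_k)$ to $H^\bullet(\Sigma,\Lambda T_P|_\Sigma)$ is represented by the constant term
\[
c[\eta](\beta_1,\dots,\beta_k)\big|_0\in\Omega^{0,\bullet}(\Sigma,\Lambda N).
\]
\end{lemma}

\begin{proof}
A smooth family of formal holomorphic coordinates at the points of $P$, tangent to the identity, identifies $\hat ST_P^\vee$ with the bundle of jets of holomorphic functions. The Grothendieck connection then becomes a Fedosov connection. We may prescribe the coordinates at the points $s\in\Sigma$. Using $T_P|_\Sigma=T_\Sigma\oplus N$, we choose them of the form $(y,x)$. The coordinates $y$ are pulled back by $r$ from formal coordinates on $\Sigma$ at $s$. The coordinates $x$ extend the given coordinates on the fibre $r^{-1}(s)=\{y=0\}$. Such a choice exists by a partition of unity.

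Restrict all forms to $(0,\bullet)$-forms on $\Sigma$. Then $\dbar+\Xi$ is the Dolbeault operator of the jet bundle of $P$ restricted to $\Sigma$. The jets pulled back by $r$ form a holomorphic subalgebra of this bundle, and the functions on the fibres of $r$ form a holomorphic quotient. Hence the $y$-components of $\Xi$ depend on $y$ only, and $\Xi|_{y=0}=\eta$.

Formula \eqref{eq:Phi} restricts to $\Sigma$, where it is a chain map on Dolbeault complexes of jet bundles of finite order. Its $v$-th argument represents the image of $b_v$ under the map that takes a polyvector field to its jets along $\Sigma$. That map factors through the completion and preserves verticality. So we may take as $v$-th argument a cocycle that has no $\partial_y$-component and whose restriction to $y=0$ is cohomologous to $\beta_v$.

Now consider a nonzero term in the evaluation of a graph. Each edge carries an index of type $x$ or $y$, and the edges leaving external vertices have type $x$. Let $I$ be the set of internal vertices whose outgoing edge has type $y$. All the edges entering $I$ have type $y$, so they start in $I$. There are at least $2|I|$ of them, while only $|I|$ edges start in $I$. Hence $I$ is empty. Only indices of type $x$ occur, and the graph may be evaluated on the fibre $y=0$.
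\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

Classes of different homological degrees act with different degrees, so we may assume that $c$ has homological degree $i$. Put $j=w-i$. It is convenient to rename the input degrees $p_v+1$, so that $p_v\geq w$. We represent $\kappa_{\bp+\mathbf1}(c)$ by a cocycle $\tilde c\in\cG(\bp+\mathbf1,w)$, where $\mathbf1=(1,\dots,1)$.

\emph{Step 1: extra variables.} Let $n=\dim V\geq\max(2,|\bp|+w)$, and adjoin to $V$ coordinates $\zeta_1,\dots,\zeta_k$. Evaluate $\tilde c$ on vector fields in $\fn$ and on polyvector fields $\alpha_v\wedge\partial_{\zeta_v}$, where $\fn$ and the $\alpha_v\in T^{p_v}$ refer to $V$. Nothing depends on $\zeta$, so an edge carrying the index $\zeta_v$ must be a free edge of the $v$-th external vertex. Therefore
\begin{equation}\label{eq:lambda}
\tilde c\,(\cdots)(\alpha_1\wedge\partial_{\zeta_1},\dots,\alpha_k\wedge\partial_{\zeta_k})=\pm\,c'(\cdots)(\alpha_1,\dots,\alpha_k)\wedge\partial_{\zeta_1}\wedge\dots\wedge\partial_{\zeta_k}.
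\end{equation}
The cocycle $c'\in\cG(\bp,w)$ is obtained from $\tilde c$ by deleting one free edge at each external vertex, in all possible ways. On $\bG$, this deletion differentiates the factor $S(\lie_k)$ once with respect to each of its generators $x_v$, and so it fixes $e^z$. Thus $c'$ represents $\kappa_\bp(c)$, which is nonzero by Proposition~\ref{prop:sder}.

\emph{Step 2: a formal example.} Consider the semidirect product
\[
\fk=\fn\ltimes(T^{p_1}\oplus\dots\oplus T^{p_k}),
\]
where the $T^{p_v}$ are regarded as ungraded $\fn$-modules with zero bracket. Give $S^{a+1}V^\vee\otimes V\subset\fn$ the weight $a$, and give $S^aV^\vee\otimes\Lambda^{p_v}V\subset T^{p_v}$ the weight $a+1$.

The complex \eqref{eq:origin} is a direct summand of $C^\bullet(\fk)\otimes\Lambda^{|\bp|-w}V$: it consists of the $\GL(V)$-invariant cochains that are linear in each $T^{p_v}$. So $c'$ defines a nonzero class in $H^{j+k}(\fk)\otimes\Lambda^{|\bp|-w}V$, of weight $w+k$. Apply Proposition~\ref{prop:detect} to a nonzero component of this class. We obtain $\Sigma$, $\cM$ and $\theta=(\eta,\alpha_1,\dots,\alpha_k)$. With $N=V\otimes\cM^{-1}$,
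\[
\eta\in\Omega^{0,1}(\Sigma,\hat S^{\geq2}N^\vee\otimes N),\qquad
\alpha_v\in\Omega^{0,1}(\Sigma,\hat SN^\vee\otimes\Lambda^{p_v}N\otimes\cM^{p_v+1}).
\]
The Maurer--Cartan equation for $\theta$ says that $\eta$ defines a formal scheme $\hat X=\hat X(N,\eta)$, and that $\alpha_v$ defines a class in $H^1(\hat X,\Lambda^{p_v}T_{\hat X/\Sigma}\otimes r^*\cM^{p_v+1})$. Moreover,
\begin{equation}\label{eq:nonzero}
\big[c'[\eta](\alpha_1,\dots,\alpha_k)\big|_0\big]\neq0\quad\text{in }H^{j+k}\big(\Sigma,\Lambda^{|\bp|-w}N\otimes\cM^{|\bp|+k}\big).
\end{equation}

\emph{Step 3: algebraization.} By Proposition~\ref{prop:algebraize}, $\hat X$ is the completion of a smooth projective variety $X$ along $\Sigma$, and $r^*\cM$ comes from a line bundle $\cM_X$ on $X$. There is also a morphism $\epsilon:X\to Y$ onto a projective variety that contracts $\Sigma$ to a point $o$ and is an isomorphism elsewhere.

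Let $\cA$ be the pullback to $X$ of an ample line bundle on $Y$. We trivialize it near $\Sigma$. For any vector bundle $\mathcal V$ on $X$ and $l\gg0$, the restriction
\begin{equation}\label{eq:onto}
H^1(X,\mathcal V\otimes\cA^l)\longrightarrow H^1(\hat X,\mathcal V)
\end{equation}
is surjective. Indeed, $R^1\epsilon_*\mathcal V$ is supported at $o$, and its stalk is $H^1(\hat X,\mathcal V)$ by the theorem on formal functions. The Leray obstruction to lifting lies in $H^2(Y,\epsilon_*(\mathcal V\otimes\cA^l))$, which is zero by Serre vanishing.

Let $\cE$ be the Atiyah algebroid of the $(\CC^*)^2$-bundle defined by $\cM_X$ and $\cA$. On $\hat X$, both line bundles are pulled back from $\Sigma$, so $T_{\hat X/\Sigma}$ lifts to $\cE$. By \eqref{eq:onto}, for $l\gg0$ the class $\alpha_v$ extends to a class
\[
a_v\in H^1(X,\Lambda^{p_v}\cE\otimes\cL_v),\qquad\cL_v=\cM_X^{p_v+1}\otimes\cA^l .
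\]

\emph{Step 4: removing the twists.} Let $\varpi:P\to X$ be the fibre product of the $\mathbb P^1$-bundles that compactify the total spaces of $\cL_1,\dots,\cL_k$. It is a smooth projective variety. The algebroid $\cE$ acts on every $\cL_v$, which gives a map $\varpi^*\cE\to T_P$. Fibrewise translations give maps $\varpi^*\cL_v\to T_P$. Their wedge product sends $\varpi^*a_v$ to a class
\[
b_v\in H^1(P,\Lambda^{p_v+1}T_P).
\]

Embed $\Sigma$ in $P$ by the zero section. The completion of $P$ along $\Sigma$ is $\hat X(N',\eta)$, where $N'=N\oplus\bigoplus_v\cM^{p_v+1}$ and $\eta$ does not involve the new fibre coordinates $\zeta_v$. On this completion, $b_v$ is represented by $\alpha_v\wedge\partial_{\zeta_v}$. By Lemma~\ref{lem:evaluate} and \eqref{eq:lambda}, the restriction of $\Phi_c(b_1,\dots,b_k)$ to $\Sigma$ is, up to sign, the class \eqref{eq:nonzero}. Its coefficient bundle $\Lambda^{|\bp|-w}N\otimes\bigotimes_v\cM^{p_v+1}$ is a direct summand of $\Lambda T_P|_\Sigma$. Hence $\Phi_c(b_1,\dots,b_k)\neq0$. \qed

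\subsection{Examples}

We now prove Corollary~\ref{cor:main}. Part (1) is immediate: by Theorem~\ref{thm:main2}, each homogeneous component of such a relation already holds in $\KV$.

\subsubsection{Unary operations}
The Lie algebra $\sder_1$ is spanned by $x_1$, which acts on $S(\cyc_1)$ as multiplication by $\tr(x_1)$. Hence
\[
\KV(1)=\KK[\tr(x_1^2),\tr(x_1^3),\dots],
\]
concentrated in homological degree $0$. By \eqref{eq:composition}, composition is the product of this ring. This proves part (2).

\subsubsection{Binary operations}
Write $x,y$ for $x_1,x_2$. The part of $\sder_2$ of weight one is spanned by $(x,0)$, $(0,y)$ and $t=(y,x)$. The first two elements are central and act on $S(\cyc_2)$ as multiplication by $\tr x$ and $\tr y$. The element $t$ is central as well, since it differs from the inner derivation $(z,z)$ by the first two. It fixes cyclic words and has zero divergence, so it acts by zero. With $\fs=\sder_2^{\geq2}$, we obtain
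\begin{equation}\label{eq:binary}
\KV(2)=\Lambda[t]\otimes H_\bullet\big(\fs;S(\cyc_2^{\geq2})\big).
\end{equation}
Thus every class $f\in H_0(\fs;S(\cyc_2^{\geq2}))$ of weight $w$ has a companion bracket $tf$, with the degrees stated in part (3), and $f\mapsto tf$ is injective.

Let $h_w$, $s_w$ and $l_w$ be the dimensions of the parts of weight $w$ of $S(\cyc_2^{\geq2})$, $\fs$ and $\lie_2$. Counting necklaces gives
\[
\sum_wh_wq^w=(1-q)^2\prod_{m\geq1}(1-2q^m)^{-1}=1+3q^2+4q^3+12q^4+\cdots .
\]
Hence $h_w\sim C\,2^w$, with $C=\frac14\prod_{m\geq1}(1-2^{-m})^{-1}>0.86$. Since $u\mapsto u(z)$ is onto $\lie_2^{\geq2}$, we have $s_d=2l_d-l_{d+1}$ for $d\geq2$. As $l_d\leq2^d/d$, the series $\sum_{d\geq2}s_d2^{-d}$ telescopes to $l_2/2=\frac12$. By dominated convergence,
\[
\dim H_0\big(\fs;S(\cyc_2^{\geq2})\big)_w\ \geq\ h_w-\sum_{d\geq2}s_dh_{w-d}=\big(\tfrac C2+o(1)\big)2^w .
\]
This exceeds $\frac25\,2^w$ for large $w$. By Theorem~\ref{thm:main2}, the corresponding brackets are linearly independent on smooth projective varieties.

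On the other hand, a binary composite contains exactly one binary factor. So the brackets generated by $t$ and the operations of homological degree $0$ are spanned by the elements
\[
t\,f_0(x+y)f_1(x)f_2(y),\qquad f_0,f_1,f_2\in\KV(1).
\]
Their number is at most the coefficient of $q^w$ in $\prod_{m\geq2}(1-q^m)^{-3}$, which is $e^{O(\sqrt w)}$.

For $w=4$ there are no boundaries, because $s_2=s_4=h_1=0$. We find $12$ brackets $tf$, of which at most $9$ are of the above form. For example, $\tr([x,y]^2)$ is not a linear combination of $\tr(x^4)$, $\tr(y^4)$ and $\tr((x+y)^4)$. So $t\,\tr([x,y]^2)$ is a new bracket
\[
H^q(\Lambda^pT)\otimes H^{q'}(\Lambda^{p'}T)\longrightarrow H^{q+q'+4}(\Lambda^{p+p'-5}T).
\]
This completes the proof of Corollary~\ref{cor:main}.

\subsubsection{Odd Chern characters}
The known identities are visible in \eqref{eq:binary}. By \eqref{eq:composition}, the failure of the contraction with $\mathrm{ch}_m$ to be a derivation of the product is the class of
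\[
g_m=\tr\big((x+y)^m-x^m-y^m\big),
\]
and its failure to be a derivation of the bracket is the class of $tg_m$. For odd $m\geq3$, Alekseev and Torossian \cite[Section~4]{AT} construct $u\in\sder_2$ with $\dv u=g_m$. Then $g_m$ and $tg_m$ are, up to sign, the boundaries of $u$ and $t\wedge u$. This recovers the derivation theorem of \cite{DRW}, for every Lie pair.

\appendix

\section{Algebraization of negative formal neighbourhoods}

We use three classical theorems.
\begin{itemize}
\item A proper formal scheme over a complete noetherian local ring, with a line bundle that is ample on the closed fibre, is the completion of a projective scheme carrying that line bundle \cite[5.4.5]{EGA}.
\item A complete noetherian local $\CC$-algebra with residue field $\CC$ and an isolated singularity is the completed local ring of a variety at a point \cite[Theorem~3.8]{Art}.
\item Over the completion of a noetherian henselian local ring, a finite module that is locally free off the closed point is the completion of a finite module \cite[Th\'eor\`eme~3]{Elk}.
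\end{itemize}

\begin{proposition}\label{prop:algebraize}
Let $\cM$ be an ample line bundle on a connected smooth projective variety $\Sigma$. Let $N=(\cM^{-1})^{\oplus n}$ with $n\geq2$, and let $\hat X=\hat X(N,\eta)$. Then $\hat X$ is the completion of a smooth projective variety $X$ along $\Sigma$, and $r^*\cM$ is the completion of a line bundle on $X$. Moreover, there is a morphism from $X$ onto a projective variety $Y$ that contracts $\Sigma$ to a point $o$ and is an isomorphism over $Y\setminus\{o\}$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal of $\Sigma$. For $a\gg0$, the bundle $\mathcal I^a/\mathcal I^{a+1}=S^aN^\vee$ is globally generated and has no higher cohomology. Filter $O=H^0(\hat X,\cO)$ by the ideals $H^0(\mathcal I^a)$. Its associated graded algebra has finite codimension in $\bigoplus_aH^0(\Sigma,S^aN^\vee)$, so it is finitely generated. Therefore $O$ is a complete noetherian local ring, and its maximal ideal generates an ideal of definition of $\hat X$.

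Thus $\hat X$ is proper over $O$, and $r^*\cM$ is ample on the closed fibre. By the first theorem, $\hat X$ is the completion of a regular projective $O$-scheme $X'$, with an ample line bundle $\cM'$ and with $H^0(X',\cO)=O$.

Blow up $\Sigma$ in $X'$. The ideal of the exceptional divisor is ample on the closed fibre, because $N^\vee$ is ample. It is therefore relatively ample, and it is trivial over the punctured spectrum of $O$. So $X'\to\Spec O$ is finite over the punctured spectrum, hence an isomorphism there. Thus $O$ is normal and has an isolated singularity. The $O$-module $J=H^0(X',\cM')$ is invertible off the closed point. Since $\Sigma$ has codimension $n\geq2$, we have $X'=\Proj\bigoplus_lJ^{[l]}$, where $J^{[l]}$ denotes the reflexive hull of $J^{\otimes l}$.

By the other two theorems, there are a normal variety $Y$ and a point $o\in Y$ such that $Y\setminus\{o\}$ is smooth, $\hat\cO_{Y,o}=O$, and $J$ is the completion of a reflexive sheaf $\mathcal J$ of rank one on $Y$. Compactifying $Y$, resolving its singularities away from $o$ and extending $\mathcal J$, we may assume that $Y$ is projective.

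Reflexive hulls commute with flat base change. So $\bigoplus_l\mathcal J^{[l]}$ is finitely generated, by faithful flatness at $o$ and because $\mathcal J$ is invertible elsewhere. Its relative $\Proj$ is a projective variety $X$, isomorphic to $Y$ away from $o$, with $X\times_Y\Spec O=X'$. In particular, $X$ is smooth. Finally, $\mathcal J$ extends from $X\setminus\Sigma$ to a line bundle on $X$. Its pullback to $X'$ agrees with $\cM'$ outside codimension two, hence everywhere.
\end{proof}

\end{document}
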